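\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Loc}{Locus}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{lemma}\textbf{(\thelemma)}\ }

\title{Symplectic singularities: a short proof of Druel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Druel characterized the quotient singularity
$\frac13(1,2,\ldots,1,2)$, among isolated symplectic singularities of dimension
at least $6$, by the shape of its normalized blow-up. We give a shorter proof,
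which constructs coordinates on a triple cover of the singularity. It also
applies in dimension $4$.

\section*{Introduction}

Following Beauville \cite{Be00}, call a normal complex analytic germ $(V,o)$
\emph{symplectic} if its smooth part carries a closed nondegenerate holomorphic
$2$-form which extends holomorphically to every resolution. Beauville proved that
an isolated symplectic singularity with smooth projective tangent cone is the
germ at $0$ of the closure of the minimal nilpotent orbit in a simple Lie algebra.

Druel \cite{Dr04} studied what happens when the exceptional divisor breaks into
several components. The model is the quotient of $\CC^{2n}=\CC^n\times\CC^n$ by
the group $\mu_3$ of cube roots of unity, acting by
\[
\zeta\cdot(x,y)=(\zeta x,\zeta^2y).
\]
For $n\ge3$, the following statement is his theorem.

\begin{theorem}
Let $\pi:X\to V$ be the normalized blow-up of the point $o$ in an isolated
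symplectic singularity $(V,o)$ of dimension $2n\ge4$. If $X$ is smooth and the
scheme-theoretic fibre $E=\pi^{-1}(o)$ is a reduced, reducible divisor with simple
normal crossings, then the analytic germs $(V,o)$ and $(\CC^{2n}/\mu_3,0)$ are
isomorphic.
\end{theorem}

(In \cite{Dr04}, the smoothness of $X$ is part of the normal crossing hypothesis.)

The original proof computes $K_X$ with a vanishing theorem for twisted polyvector
fields. It then determines $E$ through an inductive classification of polarized
pairs, identifies the formal neighbourhood of $E$ by obstruction theory, and ends
with Artin approximation. The obstruction theory is what requires $n\ge3$.

We need none of these steps. A Pfaffian identity gives $K_X=(n-1)E$. We then go
directly to a smallest stratum $Z$ of $E$: the signs of its normal bundles force
$Z=\PP^{n-1}\times\PP^{n-1}$. The homogeneous coordinates of the two factors
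extend to $X$ and define $2n$ functions on a triple cover of $V$. By the formula
for $K_X$ their Jacobian is a unit, and they are the required coordinates.

Like Druel, we use extremal contractions and two theorems of Wi\'sniewski,
recalled in \S2. Other borrowed arguments are credited where they occur. No result
of \cite{Dr04} is used in the proof.

\section{The example in homogeneous coordinates}

This section serves only as a guide to \S3. Let $T=(\CC^*)^2$ act on $\CC^{2n+2}$
so that the coordinates have the weights
\[
x_1,\ldots,x_n:\ (1,0),\qquad y_1,\ldots,y_n:\ (0,1),\qquad
s:\ (1,-2),\qquad t:\ (-2,1).
\]
Let $P_0$ be the open set where the monomials $x_iy_j$, $x_it$, $y_js$ do not all
vanish. Then $P_0/T$ is the normalized blow-up of $\CC^{2n}/\mu_3$: this is Cox's
presentation \cite{Co95} of the toric variety described in \cite[\S1]{Dr04}. The
exceptional divisor is $\{st=0\}$, and its two components meet along
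$\PP^{n-1}\times\PP^{n-1}$. The triple cover $\CC^{2n}\setminus\{0\}$ of its
complement is the slice $\{s=t=1\}$ of $P_0$. We shall rebuild $x,y,s,t$ on any
$X$ as in the theorem.

\section{Preliminaries}

\para\label{tools}%
Line bundles are written additively. We use the following general results.

\smallskip\noindent
(a) \emph{Kodaira vanishing.} If $W$ is a projective manifold and $M$ is ample,
then $H^q(W,K_W+M)=0$ for $q>0$. More generally, if $\pi$ is a projective morphism
from a complex manifold $X$ to a complex variety and $M$ is $\pi$-ample, then
$R^q\pi_*(K_X+M)=0$ for $q>0$ (see \cite[\S3]{Na87} or \cite[Theorem 5.1]{Fn22}).

\smallskip\noindent
(b) \emph{Cone and contraction theorems} (see \cite[Theorem 3.7]{KM98}). The
closed cone of curves of a projective manifold $W$ is the sum of its part where
$K_W\ge0$ and of its $K_W$-negative extremal rays. Such a ray $R$ contains a
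rational curve. There is a morphism $f:W\to Y$ onto a normal projective variety,
with connected fibres, which contracts exactly the curves of $R$. Every line bundle
of degree $0$ on $R$ is a pull-back from $Y$.

\smallskip\noindent
(c) \emph{The Ionescu--Wi\'sniewski inequality} (see \cite[Theorem 1.1]{Wi91}).
Let $\ell(R)$ be the least anticanonical degree of a rational curve of $R$, and let
$\Loc(R)$ be the union of the curves of $R$. Every irreducible component $\Phi$ of
a positive-dimensional fibre of $f$ satisfies
\[
\dim\Phi\ \ge\ \ell(R)-1+\operatorname{codim}_W\Loc(R).
\]

\noindent
(d) \emph{Wi\'sniewski's theorem} (see \cite{Wi90}). Let $Z$ be a projective
manifold of dimension at most $2n-2$ with $-K_Z=nL$, where $L$ is ample. If $Z$ has
Picard number at least $2$, then $(Z,L)\simeq(\PP^{n-1}\times\PP^{n-1},\OO(1,1))$.

\medskip
The next lemma takes the place of the classification in
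\cite[Proposition 2.4]{Dr04}, which was later generalized by Fujita \cite{Fu14}.
The idea of choosing a ray positive on the divisor, and cutting its fibres with
that divisor, comes from Druel's proof.

\begin{lemma}\label{ray}
Let $Z$ be a smooth connected divisor in a projective manifold $W$. Suppose that
$K_W+Z=-nL$, with $L$ ample and $n\ge2$.
\begin{enumerate}
\item The normal bundle $\OO_Z(Z)$ has positive degree on some curve in $Z$.
\item Suppose that $(Z,L|_Z)=(\PP^{n-1}\times\PP^{n-1},\OO(1,1))$ and
$\OO_Z(Z)=\OO(-c,a)$ with $c\ge0$. Then $a=1$, the restriction $\Pic W\to\Pic Z$
is bijective, and the extensions of $\OO(1,0)$ and $\OO(0,1)$ to $W$ are nef.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The divisor $Z=-K_W-nL$ is positive on some curve of $W$, and is nonpositive on
the part of the cone where $K_W\ge0$. So it is positive on a $K_W$-negative
extremal ray $R$. Let $f:W\to Y$ and $\Phi$ be as in (b) and (c), and let $C$ be a
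rational curve computing $\ell(R)$. As $\Phi$ contains a curve of $R$, it meets
$Z$, and
\begin{equation}\label{ineq}
\dim(\Phi\cap Z)\ \ge\ nL\cdot C+Z\cdot C-2+\operatorname{codim}_W\Loc(R)
\ \ge\ n-1.
\end{equation}
Thus $Z$ contains a curve of $R$.

2. The map $f|_Z$ contracts a curve. It does not contract the lines in
$\PP^{n-1}\times\{\mathrm{pt}\}$, on which $Z$ has degree $-c\le0$. Hence an ample
bundle on $Y$ pulls back to $\OO(p,0)$ with $p>0$, and $f|_Z=g\circ\mathrm{pr}_1$
with $g:\PP^{n-1}\to Y$ finite. Therefore equality holds throughout \eqref{ineq}:
\[
L\cdot C=Z\cdot C=1,\qquad \Loc(R)=W.
\]
By the first relation $Z-L$ comes from $Y$, so $a=1$ and $Z$ is ample on the fibres
of $f$. By the second, every fibre meets $Z$, so $g$ is onto. A general fibre is
then a connected manifold of dimension $n\ge2$, and the ample divisor cut on it by
$Z$ is connected. So $g$ has degree one. Since $Y$ is normal, $g$ is an
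isomorphism.

Put $A=f^*\OO(1)$, which is nef. Any line bundle $M$ differs from $(M\cdot C)L$ by
a multiple of $A$. Thus $L$ and $A$ generate $\Pic W$, and they restrict to a basis
of $\Pic Z$. Finally, the extension of $\OO(0,1)$ is $Z+cA$. It has nonnegative
degree both on the curves contained in $Z$ and on the others.
\end{proof}

\section{Proof of the theorem}

\para
Let $\mm$ be the maximal ideal of $o$, let $E_i$ be the components of $E$, and put
$L=\OO_X(-E)=\mm\OO_X$. As $X$ is finite over the blow-up of $o$, the bundle $L$ is
$\pi$-ample. The divisor $E$ is connected because $V$ is normal, and $o$ is a
singular point because $E$ is reducible. We write $\varphi$ both for the symplectic
form and for its extension to $X$.

We take $V$ Stein and shrink it freely. In particular, $\Pic X$ and the cohomology
groups of $X$ are those of the germ of $X$ along $E$. Since $V$ has rational
singularities (see \cite[Proposition 1.3]{Be00}), we have $H^q(X,\OO_X)=0$ for
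$q>0$.

The following statement is \cite[Proposition 3.2]{Dr04}, after Beauville. For the
lower bound we repeat the known Hodge-theoretic argument (compare
\cite[Lemma 1.2]{Nm01} and \cite[Theorem 2.1]{CF02}). For the upper bound we use
the standard fact that $\mm$ is a Poisson ideal (compare \cite{Ka06}).

\begin{proposition}\label{canonical}
The divisor of $\varphi^n$ is $(n-1)E$. In particular, $K_X+E=-nL$.
\end{proposition}

\begin{proof}
Let $k$ be the order of $\varphi^n$ along $E_i$. The $(0,2)$-form $\bar\varphi$ is
$\bar\partial$-closed, hence $\bar\partial$-exact because $H^2(X,\OO_X)=0$. Its
pull-back to the projective manifold $E_i$ is $\bar\partial$-exact and
antiholomorphic, so it vanishes by Hodge theory. If $u$ is a local equation of
$E_i$, we can therefore write $\varphi=du\wedge\alpha+u\beta$ with $\alpha,\beta$
holomorphic. This gives $k\ge n-1$.

For $f\in\OO_{V,o}$, the Poisson bracket $\{f,\cdot\}$ extends by normality to a
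vector field on $V$. Its flow fixes the isolated singular point $o$, so
$\{f,g\}\in\mm$ for all $g$. Now generators of $\mm$ define a finite map from $E_i$
to a projective space, and this map is an immersion at a general point $p$. Since
$E$ is reduced, we can thus choose $f_1,\ldots,f_{2n}\in\mm$ such that $u=f_1$ is
an equation of $E_i$ at $p$, and such that $u$ and the ratios $w_j=f_j/f_1$
($j\ge2$) are coordinates on $X$ at $p$. Then
\[
u^{2n-1}\,du\wedge dw_2\wedge\cdots\wedge dw_{2n}
=df_1\wedge\cdots\wedge df_{2n}
=\pm\Pf\bigl(\{f_j,f_l\}\bigr)\,\frac{\varphi^n}{n!},
\]
the second equality being an identity of linear algebra wherever $\varphi$ is
nondegenerate. The Pfaffian lies in $\mm^n$, so $2n-1\ge n+k$.
\end{proof}

\begin{proposition}\label{stratum}
The divisor $E$ has two components $F$ and $G$. Their intersection $Z$ can be
identified with $\PP^{n-1}\times\PP^{n-1}$ in such a way that
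\[
\OO_Z(F)=\OO(1,-2),\qquad \OO_Z(G)=\OO(-2,1).
\]
\end{proposition}

\begin{proof}
Let $r\ge2$ be the largest number of components of $E$ with a common point. After
renumbering, let $Z$ be a connected component of
$E_1\cap\cdots\cap E_r\neq\emptyset$. It meets no other component of $E$, so
\begin{equation}\label{normal}
\dim Z=2n-r,\qquad -K_Z=nL|_Z,\qquad \sum_{i=1}^r\OO_Z(E_i)=-L|_Z .
\end{equation}

For $i\le r$, let $W_i$ be the connected component of
$\bigcap_{j\le r,\,j\ne i}E_j$ containing $Z$. Let $D_i$ be the divisor cut on the
projective manifold $W_i$ by the remaining components of $E$; then $Z$ is a
connected component of $D_i$. Adjunction gives $K_{W_i}+D_i=-nL|_{W_i}$. By Kodaira
vanishing $H^1(W_i,\OO(-D_i))=0$, so $D_i$ is connected (a fact noted by Maeda
\cite[Lemma 2.4]{Ma86}). Hence $D_i=Z$, and Lemma~\ref{ray} applies to
$Z\subset W_i$, whose normal bundle is $\OO_Z(E_i)$.

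Each $\OO_Z(E_i)$ is therefore positive on some curve. If $Z$ had Picard number one
they would all be ample, contradicting \eqref{normal}. By (\ref{tools})(d) we get
$(Z,L|_Z)=(\PP^{n-1}\times\PP^{n-1},\OO(1,1))$, and $r=2$. Put $F=E_1$ and $G=E_2$.
The equalities $D_i=Z$ say that $F\cap G=Z$ and that $F$ and $G$ meet no other
component. So $E=F+G$.

The bidegrees of $\OO_Z(F)$ and $\OO_Z(G)$ add up to $(-1,-1)$, and each has a
positive entry. Up to exchanging the factors, they are $(b,-a-1)$ and $(-b-1,a)$
with $a,b\ge1$. The second part of Lemma~\ref{ray} gives $a=1$ when applied to
$Z\subset F$, and $b=1$ when applied to $Z\subset G$ with the factors exchanged.
\end{proof}

\begin{lemma}\label{lift}
The restriction $\Pic X\to\Pic Z$ is bijective. If $A$ and $B$ are the line bundles
on $X$ extending $\OO(1,0)$ and $\OO(0,1)$, then all sections of $A|_Z$ and $B|_Z$
extend to $X$.
\end{lemma}

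\begin{proof}
By the exponential sequence of $X$, the composite
\[
\Pic X\longrightarrow\Pic E\longrightarrow H^2(E,\ZZ)=H^2(X,\ZZ)
\]
is bijective. The group $H^1(E,\OO_E)$ lies between $H^1(X,\OO_X)=0$ and
$H^2(X,\OO(-E))=H^2(X,K_X+nL)=0$, so it vanishes and the second arrow is injective.
Thus $\Pic X=\Pic E$. A line bundle on $E$ consists of line bundles on $F$ and $G$
together with an isomorphism over $Z$, which is unique up to a scalar.
Lemma~\ref{ray} now shows that $\Pic E=\Pic Z$, and that $A$ and $B$ are nef on
$E$.

Let $M$ be $A$ or $B$. Then $nL+M$ is ample on $E$, hence $\pi$-ample after
shrinking $V$. For each of the pairs $(S,D)=(F,Z)$, $(G,Z)$, $(X,E)$, Kodaira
vanishing gives
\[
H^1(S,M-D)=H^1(S,K_S+nL+M)=0.
\]
So a section on $Z$ extends to $F$ and to $G$. The two extensions glue to a section
on $E$, and that section extends to $X$.
\end{proof}

\para
Extend the homogeneous coordinates of the two factors of $Z$ to sections
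$x_1,\ldots,x_n$ of $A$ and $y_1,\ldots,y_n$ of $B$. By Proposition~\ref{stratum}
and Lemma~\ref{lift}, there are sections $s$ of $A-2B$ and $t$ of $B-2A$ whose
divisors are $F$ and $G$.

Let $P\to X$ be the principal bundle under $T=(\CC^*)^2$ consisting of pairs of
nonzero vectors in the duals of $A$ and $B$. A section of $pA+qB$ is a holomorphic
function of weight $(p,q)$ on $P$. We obtain a map
\[
\Psi=(x,y,s,t):P\longrightarrow\CC^{2n+2}
\]
between manifolds of the same dimension, equivariant for the weights listed in \S1.

\begin{proposition}\label{etale}
After shrinking $V$, the map $\Psi$ is a local isomorphism.
\end{proposition}

\begin{proof}
Let $(\lambda_1,\lambda_2)$ be the fibre coordinates in a local trivialization of
$P$. The form
\[
\Theta=(st)^{1-n}\,\varphi^n\wedge\frac{d\lambda_1}{\lambda_1}
\wedge\frac{d\lambda_2}{\lambda_2}
\]
does not depend on the trivialization. By Proposition~\ref{canonical} it is
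holomorphic and nowhere zero. It has weight $(n-1,n-1)$, and so does
\[
J=dx_1\wedge\cdots\wedge dx_n\wedge dy_1\wedge\cdots\wedge dy_n\wedge ds\wedge dt .
\]
Hence $J/\Theta$ is a holomorphic function on $X$. It is constant on the compact
connected set $E$.

This constant is not zero. Indeed, $s$ and $t$ cut out $P|_Z$ transversally, and
$(x,y)$ maps $P|_Z$ isomorphically onto $(\CC^n\setminus\{0\})^2$, so $J$ does not
vanish above $Z$. As $\pi$ is proper, $J$ has no zero once $V$ is small enough.
\end{proof}

\para\emph{End of the proof.}
Let $U=\{s=t=1\}\subset P$. The endomorphism
$(\lambda_1,\lambda_2)\mapsto(\lambda_1\lambda_2^{-2},\lambda_1^{-2}\lambda_2)$ of
$T$ is surjective, with kernel $\{(\zeta,\zeta^2):\zeta\in\mu_3\}$. So $U$ is an
unramified Galois cover of $X\setminus E=V\setminus\{o\}$ with group $\mu_3$. By
Proposition~\ref{etale}, the map
\[
\psi=(x,y):U\longrightarrow\CC^{2n}
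\]
is a local isomorphism. It is equivariant for the action of $\mu_3$ given in the
introduction.

By the Grauert--Remmert extension theorem (see
\cite[Expos\'e XII, Th\'eor\`eme 5.4]{Gr71}), the cover $U$ extends uniquely to a
finite cover $\widetilde V\to V$ with $\widetilde V$ normal. By normality, the
action and the map $\psi$ extend to $\widetilde V$, and $V=\widetilde V/\mu_3$.

Let $\tilde o$ be a point above $o$. The fibres of $\psi$ are discrete in $U$, whose
complement is finite, so they have dimension zero. Thus $\psi$ restricts to a
finite map from a connected neighbourhood $N$ of $\tilde o$ onto a ball, with
$\tilde o$ as the only preimage of the centre, and unramified elsewhere. The set
$N\setminus\{\tilde o\}$ is connected by normality, and the punctured ball is simply
connected. So this map has degree one, and is an isomorphism.

In particular $\widetilde V$ is smooth at $\tilde o$. Since $V$ is singular at $o$,
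the stabilizer of $\tilde o$ is nontrivial, hence equal to $\mu_3$. It follows that
$\psi(\tilde o)=0$. Passing to quotients, $\psi$ induces an isomorphism
$(V,o)\simeq(\CC^{2n}/\mu_3,0)$. \qed

\end{document}
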